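# Every 3-edge-connected graph has Frank number at most three

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Frank number of a 3-edge-connected graph is the least number of orientations such that each edge can be deleted from one of them leaving a strongly connected digraph. Hörsch and Szigeti proved that it is at most 7 and conjectured that it is at most 3. The best previous bound was 4. We prove the conjecture; the Petersen graph shows that the bound is optimal. The main step is to show that every 3-edge-connected graph has an even subgraph that meets every 3-edge-cut and whose contraction has a nowhere-zero 3-flow.

## 1. Introduction

An edge $e$ is *deletable* in an orientation $D$ of a graph if $D-e$ is strongly connected. The *Frank number* $f(G)$ of a 3-edge-connected graph $G$ is the least $k$ such that $G$ has $k$ orientations with every edge deletable in at least one of them.

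**Previous results.** Hörsch and Szigeti [5] introduced this parameter. They proved $f(G)\le 7$ in general and $f(G)\le 3$ for essentially 4-edge-connected graphs. They also showed that the Petersen graph has Frank number 3, and conjectured that $f(G)\le 3$ always holds. Barát and Blázsik constructed infinitely many graphs of Frank number 3 [1] and proved $f(G)\le 5$ [2]. The best previous general bound, $f(G)\le 4$, is due to Goedgebeur, Máčajová and Renders [3].

**New results.** We prove the conjecture of Hörsch and Szigeti.

**Theorem 1.** *Every 3-edge-connected graph $G$ satisfies $f(G)\le 3$.*

By the examples above, this is best possible. We deduce Theorem 1 from a result on flows. An edge set is *even* if every vertex has even degree in it.

**Theorem 2.** *Every 3-edge-connected graph has an even edge set $C$ and an integer flow $\varphi$ such that*

1. *$C$ meets every 3-edge-cut;*
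2. *$|\varphi(e)|\le 2$ for every edge $e$, and $\varphi(e)\neq0$ for every $e\notin C$.*

An even set satisfying the first condition is known to exist [7], and contracting it gives a 4-edge-connected graph. So Theorem 2 would follow from Tutte's 3-flow conjecture. We prove it unconditionally by choosing $C$ carefully.

Section 3 derives Theorem 1 from Theorem 2. Section 4 finds, in a cubic graph, a 2-factor meeting every cut in a prescribed laminar family of small cuts. Section 5 chooses this family so that contracting the 2-factor gives a $\mathbb Z_3$-connected graph, provided all 3-edge-cuts are trivial. Section 6 reduces Theorem 2 to that case.

## 2. Notation and tools

Graphs are finite and may have parallel edges. Loops affect neither theorem, so we assume that there are none and discard those created by contractions. A *circuit* is a connected 2-regular graph.

For $X\subseteq V(G)$, let $\delta(X)$ be the set of edges with exactly one end in $X$, and put $d(X)=|\delta(X)|$. For disjoint sets $X,Y$, let $e(X,Y)$ be the number of edges between them. A cut is *trivial* if one of its sides is a single vertex. We use the standard inequalities

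$$
d(X\cap Y)+d(X\cup Y)\le d(X)+d(Y),\qquad d(X\setminus Y)+d(Y\setminus X)\le d(X)+d(Y). \tag{1}
$$

If $M$ is a perfect matching of a cubic graph, then

$$
|M\cap\delta(X)|\equiv |X|\equiv d(X)\pmod 2. \tag{2}
$$

Two sets *overlap* if they intersect and neither contains the other. A family is *laminar* if no two of its members overlap.

Flows are taken with respect to a reference orientation and may have zero values. A graph $H$ is *$\mathbb Z_3$-connected* [6] if for every $\beta:V(H)\to\mathbb Z_3$ with sum zero there is an orientation with $d^+(v)-d^-(v)\equiv\beta(v)\pmod 3$ for all $v$. The following facts are standard; see [4, 6].

- **(Z1)** A $\mathbb Z_3$-connected graph is connected and bridgeless, and has a nowhere-zero $\mathbb Z_3$-flow.
- **(Z2)** A single vertex is $\mathbb Z_3$-connected, and so is a pair of parallel edges. Adding edges between existing vertices preserves $\mathbb Z_3$-connectedness.
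- **(Z3)** If $K$ is a subgraph of $H$ and both $K$ and $H/K$ are $\mathbb Z_3$-connected, then so is $H$.

We use two substantial published results.

**Theorem A** (Kardoš, Máčajová and Zerafa [8]). *Let $G$ be a bridgeless cubic graph, possibly with parallel edges. Let $e_0$ be an edge and $\mathcal O$ a collection of vertex-disjoint odd circuits. Then $G$ has a perfect matching containing $e_0$ and at least one edge of each circuit of $\mathcal O$.*

This is the main theorem of [8], applied to the spanning subgraph formed by the edges outside the circuits of $\mathcal O$.

**Theorem B** (Lovász, Thomassen, Wu and Zhang [9], in the form given by Han, Lai and Li [4, Lemma 2.2(i)]). *If $H$ is 6-edge-connected and $z$ is a vertex of degree at most 7, then $H-z$ is $\mathbb Z_3$-connected.*

By adding edges at $z$ until its degree is 7, we obtain the following version.

**(B′)** *Suppose that $H$ has at least two vertices, $d_H(z)\le7$, and $d_H(A)\ge6$ for every nonempty proper subset $A$ of $V(H)\setminus\{z\}$. Then $H-z$ is $\mathbb Z_3$-connected.*

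## 3. Theorem 2 implies Theorem 1

The idea of certifying deletability by small flow values, and of combining a 2-flow with a 3-flow for this purpose, comes from [3].

Let $g$ be a nowhere-zero integer flow on a 3-edge-connected graph $G$. Let $D_g$ be the orientation in which $g$ is positive. Every cut has arcs in both directions, so $D_g$ is strongly connected. If $e$ is not deletable in $D_g$, then $e$ is the only arc leaving some vertex set $X$. Flow conservation gives

$$
|g(e)|=\sum_{e'\in\delta(X)\setminus\{e\}}|g(e')|\ \ge\ d(X)-1\ \ge\ 2. \tag{3}
$$

In particular, every edge with $|g(e)|=1$ is deletable in $D_g$.

Take $C$ and $\varphi$ from Theorem 2. Choose the reference orientation to be Eulerian on $C$. Then the indicator function $\chi$ of $C$ is a flow. Define

$$
g_1=\varphi+3\chi,\qquad g_2=2\varphi+\chi,\qquad g_3=2\varphi-3\chi .
$$

Outside $C$ these flows are nonzero, since $\varphi$ is. On $C$ their values are as follows.

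| $\varphi$ | $-2$ | $-1$ | $0$ | $1$ | $2$ |
|---|---|---|---|---|---|
| $g_1$ | $\mathbf{1}$ | $2$ | $3$ | $4$ | $5$ |
| $g_2$ | $-3$ | $\mathbf{-1}$ | $\mathbf{1}$ | $3$ | $5$ |
| $g_3$ | $-7$ | $-5$ | $-3$ | $\mathbf{-1}$ | $\mathbf{1}$ |

Thus all three flows are nowhere-zero. Each column contains $\pm1$, so each edge of $C$ is deletable in one of $D_{g_1},D_{g_2},D_{g_3}$.

Now let $e\notin C$, and suppose that $e$ is the only arc leaving a set $X$ in $D_{g_1}$. Since $|g_1(e)|\le2$, inequality (3) gives $d(X)=3$. Hence $C$ meets $\delta(X)$. As $g_1$ is positive on $C$, the orientation $D_{g_1}$ is Eulerian on $C$. So an arc of $C$ also leaves $X$, a contradiction. Therefore every edge outside $C$ is deletable in $D_{g_1}$, and $f(G)\le3$. ∎

## 4. A 2-factor meeting a laminar family of small cuts

Kaiser and Škrekovski [7] proved that every bridgeless cubic graph has a 2-factor meeting all minimal cuts of size 3 or 4. The Petersen graph shows that one cannot also meet all cuts of size 5. We show that cuts of size 5 can be included if the family is laminar.

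**Proposition 3.** *Let $G$ be a connected bridgeless cubic graph, and let $e_0$ be an edge incident with a vertex $r$. Let $\mathcal F$ be a laminar family of subsets of $V(G)\setminus\{r\}$. Suppose that for each $Y\in\mathcal F$, both $G[Y]$ and $G-Y$ are connected and $3\le d(Y)\le5$. Then $G$ has a perfect matching $M$ such that $e_0\in M$ and $\delta(Y)\not\subseteq M$ for every $Y\in\mathcal F$.*

**Proof.** Call a vertex set a *pentagon* if it induces a circuit of length 5. For a pentagon $Y$, the condition $\delta(Y)\not\subseteq M$ says that $M$ contains an edge of $G[Y]$. Distinct pentagons in $\mathcal F$ are disjoint. So if all members of $\mathcal F$ are pentagons, Theorem A applies.

We use induction over all instances, first on the number of members of $\mathcal F$ that are not pentagons, and then on $\sum_{Y\in\mathcal F}|Y|$. Let $Y$ be inclusion-minimal among the members that are not pentagons. The members properly contained in $Y$ form a collection $\mathcal Q$ of disjoint pentagons.

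*Step 1: we may assume that $\delta(Y)$ is a matching and $G[Y]$ is bridgeless.*

If two edges of $\delta(Y)$ share an end, the condition for $Y$ holds automatically. We then remove $Y$ from $\mathcal F$ and apply induction.

Suppose that a bridge $b$ of $G[Y]$ separates $Y$ into $Y_1$ and $Y_2$. Since $G$ is bridgeless, each $Y_i$ is incident with an edge of $\delta(Y)$. Since $d(Y)\geq 3$, we may assume that $Y_1$ is incident with at least two. Then $3\le d(Y_1)\le5$, and both $G[Y_1]$ and $G-Y_1$ are connected. Each member of $\mathcal Q$ lies in $Y_1$ or in $Y_2$, so replacing $Y$ by $Y_1$ preserves laminarity. By (2), a perfect matching containing $\delta(Y)$ also contains $b$, and hence all of $\delta(Y_1)$. The matching obtained by induction for the new family therefore works for $\mathcal F$.

This completes Step 1. Now $G[Y]$ contains a circuit, so $Y$ is not contained in any pentagon.

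*Step 2: finding a small replacement for $G[Y]$.*

Label the edges of $\delta(Y)$ by $[k]=\{1,\dots,k\}$. Call $I\subseteq[k]$ *feasible* if $I\ne[k]$ and there is a matching of $G[Y]$ that

- covers exactly those vertices of $Y$ not incident with an edge of $I$, and
- contains an edge of each pentagon in $\mathcal Q$.

A *cap* is one of the graphs in the table below, with $k$ labelled half-edges attached so that all degrees are 3. Any permutation of the labels is allowed. A *pattern* of a cap is a set of half-edges which, together with some internal edges, covers each vertex of the cap exactly once. We abbreviate $\{1,3,4\}$ to $134$, and so on.

| $k$ | Cap | Half-edges at successive vertices | Patterns other than $[k]$ |
|---|---|---|---|
| 3 | vertex | $123$ | $1,\ 2,\ 3$ |
| 4 | edge | $12;\ 34$ | $\varnothing,\ 13,\ 14,\ 23,\ 24$ |
| 5 | three-vertex path | $12;\ 3;\ 45$ | $1,\ 2,\ 4,\ 5$ and the complements of $14,15,24,25$ |
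| 5 | pentagon | $1;\ 2;\ 3;\ 4;\ 5$ | all singletons and the complements of $12,23,34,45,51$ |

Only the pentagon has $[k]$ as a pattern.

**Claim.** *There is a cap all of whose patterns other than $[k]$ are feasible.*

To obtain feasible sets, replace $G-Y$ by a vertex, edge or path cap. The resulting graph is cubic. It is bridgeless, because $G[Y]$ is connected and bridgeless and every other edge lies on a path with both ends in $Y$. Apply Theorem A to it, with the circuits induced by $\mathcal Q$ and any prescribed edge. The matching obtained meets $\delta(Y)$ in a feasible pattern of the cap. We call this a *test*. The conclusion of each test holds under every permutation of the labels.

If $k=3$, prescribing each of the three cut edges shows that all singletons are feasible. So the vertex cap works.

Let $k=4$. Prescribing the internal edge of the cap shows that $\varnothing$ is feasible. Prescribing edge 1 shows that $13$ or $14$ is feasible. By symmetry, each label lies in at most one infeasible pair. We can therefore relabel so that all infeasible pairs are among $12$ and $34$. Then the edge cap works.

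Let $k=5$. Define a graph $J$ on $[5]$ by making $ij$ an edge when $[5]\setminus\{i,j\}$ is **not** feasible. The following statements hold under every permutation of the labels.

- **(a)** At least one of $\{4\}$ and $\{5\}$ is feasible. To see this, test the path cap with the edge between its first two vertices prescribed.
- **(b)** If $\{1\}$ is infeasible, then $24$ and $25$ are not both edges of $J$. Indeed, testing the path cap with edge 1 prescribed shows that one of $1,134,135$ is feasible.
- **(c)** $J$ has no circuit of length 4. Indeed, testing the path cap with edge 3 prescribed shows that one of $14,15,24,25$ is not an edge of $J$.
- **(d)** $J$ has no triangle. Here we use one further test. Delete the vertices outside $Y$, attach edges $1,2,3$ to a new vertex, and join edges $4,5$ into a single edge. The resulting cubic graph is loopless, as $\delta(Y)$ is a matching, and is bridgeless as before. Prescribing the joined edge shows that one of $145,245,345$ is feasible. So one of $23,13,12$ is not an edge of $J$.

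The path cap works whenever some label $i$ has the following property:

$$
J-i\text{ has maximum degree at most }1,\text{ and }\{j\}\text{ is feasible for all }j\ne i. \tag{4}
$$

Indeed, we can then relabel so that $i=3$ and all edges of $J-3$ are among $12$ and $45$.

If some singleton $\{i\}$ is infeasible, then (a) and (b) give (4). So suppose that all singletons are feasible. By (c) and (d), $J$ is a forest or a circuit of length 5. A forest on five vertices has a vertex whose deletion leaves components of order at most two: take a centroid of a tree obtained by adding edges. In that case (4) holds. If $J$ is a circuit of length 5, then so is its complement, and the pentagon cap labelled in the cyclic order of that complement works. This proves the claim.

*Step 3: induction.*

Replace $G[Y]$ by a cap $K$ given by the claim, obtaining a connected cubic graph $G'$. Each internal edge of $K$ lies on a circuit of $G'$, because $G-Y$ is connected. No other edge is a bridge, because $K$ is connected and $G'/K=G/G[Y]$ is bridgeless. The vertex $r$ and the edge $e_0$ are still present.

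Form $\mathcal F'$ from $\mathcal F$ as follows. Remove $Y$ and the members of $\mathcal Q$. In each remaining member containing $Y$, replace $Y$ by $V(K)$. If $K$ is a pentagon, add $V(K)$ as a member.

The family $\mathcal F'$ satisfies the hypotheses in $G'$ and has fewer members that are not pentagons. Let $M'\ni e_0$ be the perfect matching given by induction. Its pattern $I$ on $K$ is not $[k]$, so $I$ is feasible. Replace the edges of $M'$ inside $K$ by a matching of $G[Y]$ witnessing feasibility. This gives a perfect matching $M\ni e_0$ of $G$.

The conditions for $Y$ and for the members of $\mathcal Q$ hold by feasibility. Every other member of $\mathcal F$ has the same cut as the corresponding member of $\mathcal F'$, and $M$ agrees with $M'$ on that cut. ∎

## 5. A 2-factor with $\mathbb Z_3$-connected contraction

Call a graph *reduced* if it has no $\mathbb Z_3$-connected subgraph with at least two vertices. By (Z2), a reduced graph has no parallel edges. Han, Lai and Li [4] deduced from Theorem B that every reduced graph has a vertex of degree at most 5. We need a localized version, whose proof begins with their argument.

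**Lemma 4.** *Let $\Gamma$ be reduced, let $w\in V(\Gamma)$, and let $S$ be a nonempty subset of $V(\Gamma)\setminus\{w\}$. If at most four edges join $S$ to $V(\Gamma)\setminus(S\cup\{w\})$, then $S$ contains a vertex of degree at most 5.*

**Proof.** We first show:

$$
\text{if }|T|\ge2\text{ and every vertex of }T\text{ has degree at least }6,\text{ then }d_\Gamma(T)\ge8. \tag{5}
$$

Let $T$ be an inclusion-minimal counterexample. Every nonempty proper subset $A$ of $T$ has $d_\Gamma(A)\ge6$. Identify all vertices outside $T$ to one vertex $z$, adding an isolated vertex $z$ if there are none. By (B′), $\Gamma[T]$ is $\mathbb Z_3$-connected. This contradiction proves (5).

Now fix $w$ and let $S$ be an inclusion-minimal counterexample to the lemma. By (5), every nonempty $T\subseteq S$ has $d_\Gamma(T)\ge6$, with equality only if $|T|=1$.

Put $O=V(\Gamma)\setminus(S\cup\{w\})$. Form $H$ by identifying $O$ to one vertex $z$ (a new vertex if $O$ is empty) and adding three edges between $w$ and $z$ in place of all edges between $w$ and $O$. Then $d_H(z)=e(S,O)+3\le7$.

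The graph $H-z=\Gamma[S\cup\{w\}]$ is not $\mathbb Z_3$-connected. By (B′), some nonempty proper subset $A$ of $S\cup\{w\}$ has $d_H(A)\le5$. Subsets of $S$ have the same cut size in $H$ as in $\Gamma$, so $w\in A$.

Let $T=S\setminus A$, which is nonempty. The three edges $wz$ lie in $\delta_H(A)$, so $e(T,A)\le2$. Hence

$$
6\le d_\Gamma(T)=e(T,A)+e(T,O)\le2+4.
$$

Thus $T$ is a single vertex $t$, with two edges to $A$ and four edges to $O$.

If $S=\{t\}$, then $t$ and $w$ are joined by two parallel edges, which is impossible. Otherwise $S\setminus\{t\}$ is nonempty, has no edge to $O$, and has at most two edges to $t$. It is then a smaller counterexample. ∎

**Theorem 5.** *Let $G$ be a 3-edge-connected cubic graph in which every 3-edge-cut is trivial, and let $e_0$ be an edge. Then $G$ has a perfect matching $M\ni e_0$ such that $G/C$ is $\mathbb Z_3$-connected, where $C=E(G)\setminus M$.*

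**Proof.** Write $V=V(G)$, and let $r$ be an end of $e_0$.

*Choosing the matching.* Call $X\subseteq V\setminus\{r\}$ a *candidate* if $|X|\ge2$, the graph $G[X]$ is connected and bridgeless, and $\delta(X)$ is a matching of size at most 5. For a candidate $X$, the graph $G-X$ is connected, since each of its components sends at least three edges to $X$.

Let $\mathcal F$ consist of those candidates $X$ that overlap no candidate $Y$ with $|Y|\le|X|$. This family is laminar. By Proposition 3, there is a perfect matching $M\ni e_0$ with

$$
\delta(X)\not\subseteq M\qquad\text{for all }X\in\mathcal F. \tag{6}
$$

Let $C=E(G)\setminus M$.

*Passing to a reduced graph.* Call $P\subseteq V$ *good* if it is the union of the vertex sets of some circuits of $C$, and contracting these circuits in $G[P]$ gives a $\mathbb Z_3$-connected graph. The circuits of $C$ partition $V$ into good sets. Take a partition of $V$ into good sets with as few parts as possible, and let $\Gamma$ be obtained by identifying each part to a vertex.

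The graph $\Gamma$ is reduced. Otherwise, (Z2) and (Z3) would show that a union of at least two parts is good. Moreover, for each part $P$ we have $\delta(P)\subseteq M$, and $G[P]$ is connected and bridgeless by (Z1).

We must show that there is only one part. Suppose not. Apply Lemma 4 with $w$ the part containing $r$ and $S$ the set of all other parts. It gives a part $X$ with $r\notin X$ and $d(X)\le5$. Choose such a part with $|X|$ minimum.

The set $X$ is a candidate, and $X\notin\mathcal F$ by (6). Hence $X$ overlaps a candidate $Y$ with $|Y|\le|X|$. Put

$$
B=Y\setminus X,\qquad R=V\setminus(X\cup Y).
$$

Since $r\notin B$ and $|B|<|X|$, the choice of $X$ gives:

$$
\text{every part contained in }B\text{ has degree at least }6\text{ in }\Gamma. \tag{7}
$$

*Counting edges around $B$.* We claim that

$$
e(B,X)\ge2,\qquad e(B,R)\le3,\qquad d(B)\le6. \tag{8}
$$

The first inequality holds because $G[Y]$ is connected and bridgeless. Likewise, at least two edges of $G[X]$ join $X\cap Y$ to $X\setminus Y$. These edges belong to $\delta(Y)$, as do all edges between $B$ and $R$. Since $d(Y)\le5$, the second inequality follows.

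As $\delta(Y)$ is a matching, these two edges also show that $|X\setminus Y|\ge2$. The complement of $X\setminus Y$ contains $Y$, so $\delta(X\setminus Y)$ is nontrivial and has at least four edges. By (1), $d(B)\le5+5-4=6$. This proves (8).

*The contradiction.* Call a part *split* if it meets both $B$ and $V\setminus B$. A split part $P$ is disjoint from the part $X$. Since $G[P]$ is connected and bridgeless, it contains at least two edges between $B$ and $R$. By (8), there is at most one split part. Let $S$ be the set of parts contained in $B$.

Suppose that no part is split. Then $S$ partitions $B$, and at most three edges join $S$ to parts outside $S\cup\{X\}$. Lemma 4 with $w=X$ contradicts (7).

So there is exactly one split part $P$. If $S$ is empty, then $B\subseteq P$. By (8), $P$ and $X$ are then joined by parallel edges in $\Gamma$, which is impossible. Hence $S$ is nonempty.

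Every edge from $S$ to a part outside $S\cup\{P\}$ lies in $\delta(B)$. At least two of the at most six edges of $\delta(B)$ have both ends in $P$, so there are at most four such edges. Lemma 4 with $w=P$ again contradicts (7). ∎

## 6. Proof of Theorem 2

We first allow nontrivial 3-edge-cuts.

**Proposition 6.** *Let $G$ be a 3-edge-connected cubic graph and $e_0$ an edge. Then $G$ has a perfect matching $M\ni e_0$ containing no 3-edge-cut, and a $\mathbb Z_3$-flow that is nonzero on every edge of $M$.*

**Proof.** We use induction on $|V(G)|$.

Suppose that all 3-edge-cuts are trivial, and take $M$ and $C$ from Theorem 5. No trivial cut is contained in $M$. By (Z1), $G/C$ has a nowhere-zero $\mathbb Z_3$-flow. Use its values on the edges of $M$ between different circuits of $C$, and give the other edges of $M$ arbitrary nonzero values. The net flow into each circuit is zero, so these values extend along the circuits to a flow on $G$.

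Now suppose that $\delta(X)$ is a nontrivial 3-edge-cut. Let $G_1$ and $G_2$ be obtained by identifying one side or the other to a single vertex. Both are smaller 3-edge-connected cubic graphs. They inherit a reference orientation from $G$, and we may assume that $e_0\in E(G_1)$.

Apply induction to $(G_1,e_0)$ to obtain a matching $M_1$ and a flow $\psi_1$. Exactly one edge $e_1$ of $\delta(X)$ belongs to $M_1$. Apply induction to $(G_2,e_1)$ to obtain $M_2$ and $\psi_2$. Then $M=M_1\cup M_2$ is a perfect matching of $G$ containing $e_0$.

Both flows are nonzero on $e_1$. After negating $\psi_2$ if necessary, they agree there. The other two edges of $\delta(X)$ lie on a common circuit of $G_2-M_2$. By adding a flow around this circuit to $\psi_2$, we make the flows agree on a second edge of $\delta(X)$ without changing any value on $M_2$. By conservation, they agree on the third. They therefore combine to a flow on $G$ that is nonzero on $M$.

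Finally, let $\delta(Y)$ be any 3-edge-cut of $G$. Suppose that all four sets

$$
X\cap Y,\qquad X\setminus Y,\qquad Y\setminus X,\qquad V(G)\setminus(X\cup Y)
$$

are nonempty. By (1) and 3-edge-connectivity, each has a cut of size exactly 3. By (2), each has odd order. Then $|X|$ is even, contrary to $d(X)=3$.

So one of the four sets is empty, and $\delta(Y)$ is a cut of $G_1$ or of $G_2$. Hence it is not contained in $M$. ∎

**Proof of Theorem 2.** First let $G$ be cubic. Take $M$ and a $\mathbb Z_3$-flow $\psi$ from Proposition 6. The set $C=E(G)\setminus M$ is even and meets every 3-edge-cut.

By a classical lemma of Tutte, $\psi$ lifts to an integer flow $\varphi\equiv\psi\pmod3$ with $|\varphi|\le2$. We recall the proof. Represent $\psi$ by values in $\{0,1,2\}$, and let $N$ be the incidence matrix of the reference orientation. The system

$$
Nx=N\psi/3,\qquad 0\le x\le\lceil\psi/3\rceil
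$$

has integral data and the solution $x=\psi/3$. By total unimodularity it has an integral solution $x$, and we take $\varphi=\psi-3x$. This flow is nonzero on $M$, which proves the cubic case.

For general graphs we use the reduction of [5], with induction on the number of vertices. The one-vertex case is trivial.

If $G$ has a cut vertex, write it as the union of two smaller graphs sharing only that vertex. Both are 3-edge-connected, and every 3-edge-cut of $G$ is a cut of one of them. The even sets and flows given by induction combine to give the result.

Suppose that $G$ has no cut vertex. Replace each vertex $v$ of degree at least 4 by a circuit $C_v$ of length $d(v)$, attaching one former edge at $v$ to each vertex of $C_v$. Call the resulting cubic graph $H$.

We check that $H$ is 3-edge-connected. A cut of size at most 2 must split some $C_v$, since otherwise it is a cut of $G$. It then consists of exactly two edges of $C_v$. Each side contains a vertex of $C_v$, and hence also that vertex's neighbour outside $C_v$. No other edge crosses the cut, so $G-v$ is disconnected, a contradiction.

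Apply the cubic case to $H$, and contract all the circuits $C_v$. The even set and the flow restrict to an even set $C$ and a flow $\varphi$ of $G$ satisfying the second condition of Theorem 2. Every 3-edge-cut of $G$ is a 3-edge-cut of $H$, so the first condition holds as well. ∎

By Section 3, this completes the proof of Theorem 1.
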